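\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oV}{\overline V}
\newcommand{\uV}{\underline V}

\begin{document}

\title{Explicit barriers for the Bramson delay in the cane toads equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bouin, Henderson and Ryzhik that fronts
in the non-local cane toads equation with bounded traits are located at
$c^*t-(3/(2\lambda^*))\log t+O(1)$. The solution is compared with two explicit
functions, written directly in the delayed frame. The proof uses the maximum
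principle and interior parabolic regularity. It needs no Harnack inequality, no
heat kernel bounds and no travelling waves. A separate short argument identifies
the limit of the solution behind the front, and hence the best constant in the
theorem.
\end{abstract}

\section{Introduction}

\subsection*{The cane toads invasion}

Cane toads have been advancing across northern Australia since the 1930s, and
their front has gained speed over the decades. Field measurements tie this to the
animals themselves: a new site is reached first by long-legged
individuals~\cite{Phillips}. The invasion thus sorts the population by an
inherited ability to disperse, and a model has to record that ability along with
the position.

\subsection*{The model}

In the model of~\cite{BCMV}, the density $n(t,x,\theta)$ of individuals with
position $x\in\R$ and motility $\theta\in\Theta$ satisfies
\begin{equation}\label{e:toads}
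n_t=\theta n_{xx}+n_{\theta\theta}+rn(1-\rho),
\qquad \rho(t,x)=\int_\Theta n(t,x,\theta)\,d\theta ,
\end{equation}
where $r>0$. We take $\Theta=[\underline\theta,\overline\theta]$ with
$0<\underline\theta<\overline\theta<\infty$, and impose the Neumann condition
\begin{equation}\label{e:neumann}
n_\theta(t,x,\underline\theta)=n_\theta(t,x,\overline\theta)=0 .
\end{equation}
Because of the non-local term, ordered initial data need not give ordered
solutions. Nevertheless, Bouin and Calvez~\cite{BC} constructed a travelling
wave, and Turanova~\cite{Turanova} proved a uniform bound on $n$ and justified
the Hamilton-Jacobi limit, which gives the spreading speed. If $\Theta$ is
unbounded, the front accelerates~\cite{BMR,BHRacc}.

The speed is determined by the linearized equation. Let $\mu(\lambda)$ be the
largest Neumann eigenvalue of $\partial_\theta^2+\lambda^2\theta$ on $\Theta$,
and set
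\begin{equation}\label{e:speed}
c^*=\min_{\lambda>0}\frac{r+\mu(\lambda)}{\lambda}.
\end{equation}
The minimum is attained at a unique point $\lambda^*$; see
Section~\ref{s:eigen}.

\subsection*{The main results}

Bramson~\cite{Bramson78,Bramson83} showed that solutions of
$u_t=u_{xx}+u(1-u)$ with steep initial data have their front at
$2t-\frac32\log t+O(1)$. Hamel, Nolen, Roquejoffre and Ryzhik gave a PDE
proof~\cite{HNRR13} and extended it to periodic media~\cite{HNRR16}. For the cane
toads equation, Bouin, Henderson and Ryzhik~\cite{BHR} proved that the front
stays within a bounded distance of
\[
X(t)=c^*t-\frac{3}{2\lambda^*}\log t .
\]
Our purpose is to give a simpler proof of their theorem. Throughout the paper,
the initial condition satisfies
\begin{equation}\label{e:data}
n_0\in L^\infty(\R\times\Theta),\qquad n_0\ge0,\qquad n_0\not\equiv0,\qquad
n_0=0\ \hbox{ for } x\ge x_0,
\end{equation}
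for some $x_0\in\R$, and $n$ is the non-negative solution that is bounded on
bounded time intervals and classical for $t>0$. We call $n$ \emph{front-like} if
\begin{equation}\label{e:frontlike}
\liminf_{x\to-\infty}\ \inf_{\theta\in\Theta}n(t_1,x,\theta)>0
\qquad\hbox{for some } t_1\ge0 .
\end{equation}

\begin{theorem}\label{t:main}
Let $n$ solve \eqref{e:toads}--\eqref{e:neumann}, with $n_0$ as in
\eqref{e:data}. There is $m_0>0$ with the following property. For each
$\eps\in(0,m_0)$ there is $C_\eps>0$ such that, for every $x_-\in\R$,
\begin{align}
\liminf_{t\to\infty}\ \inf_{x_-<x\le X(t)-C_\eps,\ \theta\in\Theta}
n(t,x,\theta)&\ge m_0-\eps,\label{e:lower}\\
\limsup_{t\to\infty}\ \sup_{x\ge X(t)+C_\eps,\ \theta\in\Theta}
n(t,x,\theta)&\le\eps.\label{e:upper}
\end{align}
If $n$ is front-like, then \eqref{e:lower} also holds with $x_-=-\infty$.
\end{theorem}

This is \cite[Theorem 1.1]{BHR}, where the lower bound is written with
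$x_-=-\infty$. That form of the bound implies \eqref{e:frontlike}, so this
hypothesis cannot be removed. It is imposed, with $t_1=0$, in
\cite[Section 4]{BHR}. The version with finite $x_-$ covers all other data,
including compactly supported ones.

One more short argument gives the best value of $m_0$. It is not used in the
proof of Theorem~\ref{t:main}.

\begin{theorem}\label{t:wake}
In Theorem~\ref{t:main} one may take $m_0=1/|\Theta|$. More precisely, for each
$\eps>0$ there is $C_\eps>0$ such that, for every $x_-$ allowed in
Theorem~\ref{t:main},
\[
\limsup_{t\to\infty}\ \sup_{x_-<x\le X(t)-C_\eps,\ \theta\in\Theta}
\Big|n(t,x,\theta)-\frac1{|\Theta|}\Big|\le\eps .
\]
\end{theorem}

For travelling waves, the state behind the front was identified by Girardin and
Griette~\cite{GG}. Theorem~\ref{t:wake} follows from Theorem~\ref{t:main} and a
parabolic version of their Liouville theorem.

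\subsubsection*{A pair of explicit barriers}

The proof in~\cite{BHR} has three parts. A same-time Harnack inequality, deduced
from Varadhan's asymptotics, traps $n$ between the solutions of two local
equations (see also~\cite{BHRnl}). Next, following~\cite{HNRR16}, two-sided
$t^{-3/2}$ bounds are proved for a linear Dirichlet problem with a moving
boundary. This is the longest part: it involves Nash inequalities on cylinders,
duality, weighted energy estimates, heat kernel bounds and a multi-scale
expansion. Finally, a critical travelling wave, whose tail must be known
precisely, is placed under the solution. Later work on heterogeneous media, such
as~\cite{Shabani,HuWang}, also goes through kernel estimates.

We do not solve any Dirichlet problem. In the frame $y=x-X(t)$, once the factor
$e^{-\lambda^*y}$ is removed and the trait is averaged out, the leading part of
the linearized operator is $\partial_t-\frac3{2t}-D\partial_y^2$, with some
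$D>0$. It annihilates the dipole $G=ye^{-\eta^2/4}$, where $\eta=y/\sqrt{Dt}$.
The rest of the operator produces an error of size $1/t$, which decays rapidly in
$\eta$. Our main observation is that $H=(\eta-4)e^{-2\eta}$ satisfies
\begin{equation}\label{e:key}
H_t-\frac3{2t}H-DH_{yy}=\frac{1+(\eta-5)^2}{t}\,e^{-2\eta}.
\end{equation}
A large multiple of the right side dominates the error on the whole line, so that
$G\pm KH$ give a super-solution and a sub-solution. The term $\pm KH$ moves the
zero of $G$ by a bounded distance only, and its tail has the sign needed for the
initial comparison. The non-local term is then easy to handle. Ahead of the
front, the upper bound on $n$ makes $\rho$ exponentially small. Behind the front,
it suffices to know that $\rho\le1/2$ wherever $n$ is small, and this follows
from the strong maximum principle.

Several ingredients are borrowed. The role of the dipole comes
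from~\cite{HNRR13}. Our correctors in the trait variable are the usual ones from
homogenization, and they appear in the approximate solutions of~\cite{HNRR16} and
\cite[Section 5]{BHR}, which are used there for $y=O(\sqrt t)$. For homogeneous
equations, barriers built from a diffusive profile and lower order corrections
are used in~\cite{NRR,BFRZ,AGX}. Related approximate solutions give the delay
in~\cite{AS,Avery}, under spectral assumptions and for open classes of initial
data. Bounding the competition term by means of a super-solution, and absorbing
it with a second exponential, is a familiar device in the construction of
travelling waves. For this, and for persistence arguments like the one we use
behind the front, see for instance~\cite{Girardin}. To our knowledge, what is new
is the use of \eqref{e:key} to turn the corrected dipole into global barriers,
which makes the linear estimates and the Harnack inequality of~\cite{BHR}
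unnecessary.

Section~\ref{s:apriori} contains two a priori bounds. In Section~\ref{s:log} we
state the properties of the barriers and deduce Theorem~\ref{t:main}. The
barriers are constructed in Section~\ref{s:barriers}, and Theorem~\ref{t:wake} is
proved in Section~\ref{s:wake}.

\section{Two a priori bounds}\label{s:apriori}

We write $\cL=\theta\partial_x^2+\partial_\theta^2$. The letter $C$ denotes
positive constants that may change from line to line, and inequalities are
understood to hold for all $\theta\in\Theta$. Repeated even reflection in
$\theta$ turns a Neumann problem for $\cL$ into a problem with $\theta\in\R$ and
a Lipschitz diffusion coefficient, so interior results apply up to
$\partial\Theta$. We use the following classical facts~\cite{LSU,Lieberman},
together with the strong maximum principle and the Schauder estimates.

The first is the weak maximum principle in a region $t\ge t_0$,
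$x_1(t)\le x\le x_2(t)$, whose ends may be infinite. Suppose that $u$ satisfies
the Neumann condition, that $u\le C(1+|x|)$ on each bounded time interval, and
that $u\le0$ at $t=t_0$ and at the finite ends. If, on the set $\{u>0\}$, the
function $u$ is a sub-solution of a linear, uniformly parabolic equation with
bounded coefficients, then $u\le0$.

The second is a gradient bound. If $u_t-\cL u=g$ in
$(t-s,t]\times\R\times\Theta$, with the Neumann condition and $0<s\le1$, then
\begin{equation}\label{e:gradient}
\|u_\theta(t,\cdot)\|_\infty\le
C\big(s^{-1/2}\|u\|_\infty+s^{1/2}\|g\|_\infty\big),
\end{equation}
where $C$ depends only on $\Theta$. For $s=1$, this is the interior $W^{2,1}_p$
estimate with $p>4$, followed by the Sobolev embedding. The general case follows
by parabolic scaling, which only decreases the Lipschitz constant of the
coefficient.

The strong maximum principle, and comparison with an exponential using
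$\rho\ge0$, give
\begin{equation}\label{e:tail}
0<n(t,x,\theta)\le\|n_0\|_\infty\,e^{-k(x-x_0)+(r+k^2\overline\theta)t}
\qquad\hbox{for all } t>0 \hbox{ and } k\ge0 .
\end{equation}
The next bound is due to Turanova~\cite{Turanova}. We include a proof, which, as
in~\cite{Turanova,BCHK}, plays regularity in $\theta$ against the size of $\rho$.

\begin{lemma}\label{l:bound}
There is $M>0$ such that $n\le M$ for all $t\ge0$ and $x\in\R$.
\end{lemma}

\begin{proof}
Given $S>1$, let $M_S$ be the supremum of $n$ over $t\le S$, and suppose that
$M_S\ge\max(1,2e^r\|n_0\|_\infty)$. Then $n\le M_S/2$ for $t\le1$, by
\eqref{e:tail} with $k=0$. As $|rn(1-\rho)|\le CM_S^2$, the estimate
\eqref{e:gradient} with $s=1/M_S$ gives $|n_\theta|\le CM_S^{3/2}$ for
$1\le t\le S$. Hence, if $n(t,x,\theta)>M_S/2$ with $t\le S$, then
$n(t,x,\cdot)\ge M_S/4$ on a subinterval of $\Theta$ of length $M_S^{-1/2}/C$.
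It follows that $\rho(t,x)\ge M_S^{1/2}/C_0$, where $C_0$ depends only on $r$ and
$\Theta$.

If $M_S\ge C_0^2$, we conclude that $n_t-\cL n\le0$ wherever $n>M_S/2$. The
maximum principle then yields $n\le M_S/2$ for $t\le S$, which is absurd. Thus
$M_S\le\max(1,2e^r\|n_0\|_\infty,C_0^2)$ for every $S$.
\end{proof}

By Lemma~\ref{l:bound} and the $W^{2,1}_p$ estimate, $n$ and $\rho$ are uniformly
H\"older continuous for $t\ge1/2$. The Schauder estimates then give compactness:
for any $t_k\ge2$ and $x_k\in\R$, a subsequence of
\begin{equation}\label{e:shifts}
n_k(t,x,\theta)=n(t+t_k,x+x_k,\theta)
\end{equation}
converges locally uniformly to a classical solution $n_\infty\ge0$ of
\eqref{e:toads}--\eqref{e:neumann}. The limit is defined for $t>-1$, and for all
$t\in\R$ if $t_k\to\infty$. It is bounded, as are its time derivative and its
first two derivatives in $(x,\theta)$.

\begin{lemma}\label{l:small}
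There is $m_1>0$ such that if $t\ge2$ and $n(t,x,\theta)\le m_1$ for some
$\theta$, then $\rho(t,x)\le1/2$.
\end{lemma}

\begin{proof}
Otherwise, there are $t_k\ge2$, $x_k$ and $\theta_k\to\theta_\infty$ with
$n(t_k,x_k,\theta_k)\to0$ and $\rho(t_k,x_k)>1/2$. The limit $n_\infty\ge0$ of
\eqref{e:shifts} solves a linear equation with bounded coefficients and vanishes
at $(0,0,\theta_\infty)$. By the strong maximum principle,
$n_\infty(0,\cdot,\cdot)\equiv0$. This contradicts
$\int_\Theta n_\infty(0,0,\theta)\,d\theta\ge1/2$.
\end{proof}

\section{The logarithmic correction}\label{s:log}

\subsection{The eigenvalue problem}\label{s:eigen}

The Rayleigh formula reads
\[
\mu(\lambda)=\max_{\|q\|_{L^2(\Theta)}=1}
\int_\Theta\big(\lambda^2\theta q^2-(q')^2\big)\,d\theta .
\]
It shows that $\mu(\lambda)-\underline\theta\lambda^2$ is non-negative and
convex. The first property implies that the minimum in \eqref{e:speed} is
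attained. The second implies that the non-negative function
$r+\mu(\lambda)-c^*\lambda$ is strictly convex, so that its zero $\lambda^*$ is
unique. Let $Q>0$ be the eigenfunction for $\mu(\lambda^*)$, with
$\int_\Theta Q^2d\theta=1$. As the eigenvalue is simple, $\mu$ is differentiable,
and $c^*=\mu'(\lambda^*)=2\lambda^*\int_\Theta\theta Q^2d\theta$. We set
\[
A=\partial_\theta^2+(\lambda^*)^2\theta+r-\lambda^*c^*,
\qquad b(\theta)=c^*-2\lambda^*\theta .
\]
With the Neumann condition, $A$ is self-adjoint, and we have shown that
\begin{equation}\label{e:spectral}
A\le0,\qquad \ker A=\R Q,\qquad \int_\Theta bQ^2\,d\theta=0 .
\end{equation}

\subsection{Barriers in the delayed frame}

For $t\ge1$, define $v$ by
\[
n(t,X(t)+y,\theta)=e^{-\lambda^*y}\,v(t,y,\theta).
\]
Since $X'(t)=c^*-3/(2\lambda^*t)$, equation \eqref{e:toads} becomes
\begin{equation}\label{e:v}
\cP v+r\rho(t,X(t)+y)\,v=0,
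\end{equation}
where
\[
\cP v=v_t-\frac3{2t}v+\frac3{2\lambda^*t}v_y-\theta v_{yy}-bv_y-Av .
\]
We regard \eqref{e:v} as a linear equation for $v$ with a bounded non-negative
potential. Note that the coefficients of $\cP$ do not depend on $y$.

\begin{proposition}\label{p:barriers}
There are constants $T\ge2$ and $\ell,\kappa,C>0$, and smooth functions $\oV$ and
$\uV$ on $\{t\ge T,\ y\ge-\ell,\ \theta\in\Theta\}$, which satisfy the Neumann
condition, the bound $|\oV|+|\uV|\le C(1+|y|)$, and the following.
\begin{enumerate}
\item[(i)] $\cP\oV\ge0$, and $\oV\ge e^{-\lambda^*y}Q$ for $y\ge\ell$.
\item[(ii)] $\cP\uV\le-\kappa e^{-\lambda^*y/2}|\uV|$. Moreover,
$\uV(t,-\ell,\cdot)\le0$ and $\uV(t,\ell,\cdot)\ge Q$ for all $t\ge T$, and
$\uV(T,y,\cdot)\le0$ for all sufficiently large $y$.
\end{enumerate}
\end{proposition}

The proof is a direct computation, given in Section~\ref{s:barriers}. Let us
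first deduce Theorem~\ref{t:main}.

\subsection{The upper bound}

By \eqref{e:tail} with $k=2\lambda^*$, the function $e^{\lambda^*y}v$ is bounded
on bounded time intervals, and in particular at $t=T$. By Lemma~\ref{l:bound}, it
is also bounded at $y=\ell$, uniformly in $t\ge T$. Hence
Proposition~\ref{p:barriers}(i) gives a constant $C$ such that $v\le C\oV$ on the
parabolic boundary of $\{t\ge T,\ y\ge\ell\}$. Since $\cP v\le0\le\cP\oV$, the
same inequality holds in the whole region. Therefore
\begin{equation}\label{e:sharp}
n(t,X(t)+y,\theta)\le C(1+y)e^{-\lambda^*y}
\qquad\hbox{for } t\ge T,\ y\ge\ell,
\end{equation}
and \eqref{e:upper} follows.

\subsection{The lower bound}

\subsubsection*{A bound at the front}

By \eqref{e:sharp}, we have $\rho(t,X(t)+y)\le Ce^{-\lambda^*y/2}$ for $t\ge T$
and $y\ge\ell$. We may thus fix $Z\ge2\ell$ so large that
\[
q(t,y):=r\rho(t,X(t)+Z+y)\le\kappa e^{-\lambda^*y/2}
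\qquad\hbox{for } t\ge T,\ y\ge-\ell .
\]
In this region, $\tilde v(t,y,\theta)=v(t,y+Z,\theta)$ solves
$(\cP+q)\tilde v=0$, while $(\cP+q)\uV\le0$ by Proposition~\ref{p:barriers}(ii).
At $y=-\ell$ we have $\uV\le0<\tilde v$. At $t=T$, the function $\uV$ is positive
only on a bounded set, and $\tilde v$ is positive and continuous, so
$\delta\uV\le\tilde v$ for some $\delta>0$. The maximum principle gives
$\delta\uV\le\tilde v$ for all $t\ge T$ and $y\ge-\ell$. Taking $y=\ell$ and
writing $z=Z+\ell$, we obtain
\begin{equation}\label{e:atfront}
n(t,X(t)+z,\theta)\ge m_2:=\delta e^{-\lambda^*z}\min_\Theta Q>0
\qquad\hbox{for } t\ge T .
\end{equation}

\subsubsection*{A bound behind the front}

Let $m_0=\min(m_1,m_2)$, with $m_1$ from Lemma~\ref{l:small}. Fix $T_1\ge T$ and
$a<\inf_{t\ge1}X(t)$, and consider the region $t\ge T_1$, $a\le x\le X(t)+z$. Let
$\sigma$ solve
\[
\sigma'=\frac r4\,\sigma\Big(1-\frac\sigma{m_0}\Big),
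\]
where $\sigma(T_1)\in(0,m_0)$ is a lower bound for $n(T_1,\cdot,\cdot)$ on
$[a,X(T_1)+z]\times\Theta$. Then $\sigma(t)$ increases to $m_0$. Set
\[
\underline n(t,x)=\sigma(t)\tanh\big(\beta(x-a)\big),
\qquad \beta=\big(r/(8\overline\theta)\big)^{1/2}.
\]
As $\tanh''\ge-2\tanh$ on $[0,\infty)$, we have
$\underline n_t-\cL\underline n\le\frac r2\underline n$. At a point where
$\underline n>n$, we have $n<m_1$, so Lemma~\ref{l:small} gives
$n_t-\cL n\ge\frac r2n$. Finally, $\underline n\le n$ at $t=T_1$, at $x=a$ and,
by \eqref{e:atfront}, at $x=X(t)+z$. The maximum principle, applied to
$\underline n-n$, yields
\begin{equation}\label{e:behind}
n(t,x,\theta)\ge\sigma(t)\tanh\big(\beta(x-a)\big)
\qquad\hbox{for } t\ge T_1,\ a\le x\le X(t)+z .
\end{equation}
Letting first $t\to\infty$ and then $a\to-\infty$, we find that, for every
$x_-\in\R$,
\begin{equation}\label{e:m0}
\liminf_{t\to\infty}\ \inf_{x_-<x\le X(t),\ \theta\in\Theta}
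n(t,x,\theta)\ge m_0 .
\end{equation}
This implies \eqref{e:lower}.

Suppose now that $n$ is front-like, and take $T_1>t_1$. Choose a continuous
non-increasing function $h_0\not\equiv0$ with $0\le h_0(x)\le n(t_1,x,\theta)$,
and let $h$ solve $h_t=\cL h$ with the Neumann condition and $h(t_1)=h_0$. Then
$h(T_1,\cdot,\cdot)$ is positive and non-increasing in $x$. As $\rho$ is bounded,
$n\ge e^{-C(t-t_1)}h$, so $n(T_1,\cdot,\cdot)$ has a positive infimum on
$\{x\le X(T_1)+z\}$. We may therefore choose $\sigma$ independently of $a$.
Letting $a\to-\infty$ in \eqref{e:behind} gives $n\ge\sigma(t)$ for all
$t\ge T_1$ and $x\le X(t)+z$. Thus \eqref{e:m0} holds with $x_-=-\infty$, and
Theorem~\ref{t:main} is proved.\qed

\section{The proof of Proposition~\ref{p:barriers}}\label{s:barriers}

\subsection{The correctors}

By \eqref{e:spectral} and the Fredholm alternative, the Neumann problem
$AQ_1=-bQ$ has a smooth solution. Since $A\le0$, the constant
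\[
D:=\int_\Theta(\theta Q+bQ_1)Q\,d\theta
=\int_\Theta\theta Q^2\,d\theta-\int_\Theta Q_1AQ_1\,d\theta
\]
is positive. Its definition ensures that the Neumann problem
$AQ_2=DQ-\theta Q-bQ_1$ is solvable as well. To a smooth function $F(t,y)$ we
associate
\[
\widehat F=QF+Q_1F_y+Q_2F_{yy},
\]
which satisfies the Neumann condition. In
$(\theta\partial_y^2+b\partial_y+A)\widehat F$, the coefficients of $F$, $F_y$
and $F_{yy}$ are, respectively,
\[
AQ=0,\qquad bQ+AQ_1=0,\qquad \theta Q+bQ_1+AQ_2=DQ .
\]
Therefore
\begin{equation}\label{e:lift}
\cP\widehat F=\Big(F_t-\frac3{2t}F-DF_{yy}\Big)Q+R[F],
\end{equation}
where
\begin{equation}\label{e:R}
R[F]=\Big(\partial_t-\frac3{2t}\Big)(Q_1F_y+Q_2F_{yy})
+\frac3{2\lambda^*t}\,\partial_y\widehat F
-(\theta Q_1+bQ_2)F_{yyy}-\theta Q_2F_{yyyy}.
\end{equation}

\subsection{The differential inequalities}

Let $\eta=y/\sqrt{Dt}$ and $F=(Dt)^\alpha\phi(\eta)$. Then
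\begin{equation}\label{e:selfsim}
F_t-\frac3{2t}F-DF_{yy}
=\frac{(Dt)^\alpha}{t}
\Big[\Big(\alpha-\frac32\Big)\phi-\frac\eta2\phi'-\phi''\Big].
\end{equation}
We also have
\[
\partial_y^jF=(Dt)^{\alpha-j/2}\phi^{(j)},\qquad
\partial_t\partial_y^jF=\frac{(Dt)^{\alpha-j/2}}{t}
\Big[\Big(\alpha-\frac j2\Big)\phi^{(j)}-\frac\eta2\phi^{(j+1)}\Big].
\]
Inserting this into \eqref{e:R} and into the definition of $\widehat F$, we get,
for all $t\ge1$ and $y\in\R$,
\begin{equation}\label{e:errors}
|R[F]|\le Ct^{\alpha-3/2}(1+|\eta|)\sum_{j=1}^4|\phi^{(j)}(\eta)|,
\qquad
|\widehat F-QF|\le Ct^{\alpha-1/2}\sum_{j=1}^2|\phi^{(j)}(\eta)| .
\end{equation}
We apply these formulas to
\[
G=ye^{-\eta^2/4},\qquad H=(\eta-4)e^{-2\eta},
\]
and measure the errors against the weight
$w=\big(1+(\eta-5)^2\big)e^{-2\eta}$. Recall that $\min_\Theta Q>0$.

For $G$, we have $\alpha=1/2$ and $\phi=\eta e^{-\eta^2/4}$, and the bracket in
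\eqref{e:selfsim} vanishes. A polynomial times $e^{-\eta^2/4}$ is bounded on $\R$
by a multiple of $e^{-2\eta}$. Hence we may fix $K\ge2$ such that, for all
$t\ge1$ and $y\in\R$,
\begin{equation}\label{e:G}
|\cP\widehat G|\le\frac K{4t}\,wQ,\qquad
|\widehat G-QG|\le\frac K4\,e^{-2\eta}Q .
\end{equation}

For $H$, we have $\alpha=0$, $\phi'=(9-2\eta)e^{-2\eta}$ and
$\phi''=(4\eta-20)e^{-2\eta}$. The bracket in \eqref{e:selfsim} equals
\[
\Big(-\frac32(\eta-4)-\frac\eta2(9-2\eta)-(4\eta-20)\Big)e^{-2\eta}
=(\eta^2-10\eta+26)e^{-2\eta}=w,
\]
which is \eqref{e:key}. Moreover, $|\phi^{(j)}|\le C(1+|\eta|)e^{-2\eta}$ for
$j\le4$, and $(1+|\eta|)^2e^{-2\eta}\le Cw$. Thus \eqref{e:errors} gives
$|R[H]|\le Ct^{-3/2}w$ and $|\widehat H-QH|\le Ct^{-1/2}(1+|\eta|)e^{-2\eta}$. If
$T\ge2$ is large enough, then, for all $t\ge T$ and $y\in\R$,
\begin{equation}\label{e:H}
\cP\widehat H\ge\frac1{2t}\,wQ,\qquad
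|\widehat H-QH|\le\frac14(1+|\eta|)e^{-2\eta}Q .
\end{equation}

Set $V^\pm=\widehat G\pm K\widehat H$. By \eqref{e:G} and \eqref{e:H}, for
$t\ge T$ and $y\in\R$,
\begin{equation}\label{e:Vpm}
\cP V^-\le0\le\cP V^+,\qquad
\Big|\frac{V^\pm}Q-G\mp KH\Big|\le\frac K2(1+|\eta|)e^{-2\eta}.
\end{equation}

One more function is needed to absorb the competition term. Let
$E=e^{-\gamma y}$, with $0<\gamma\le1$. From \eqref{e:lift} and \eqref{e:R},
\[
\cP\widehat E\le
\Big(-\frac3{2t}-D\gamma^2+\frac{C\gamma}t+C\gamma^3\Big)QE,
\qquad |\widehat E-QE|\le C\gamma\,QE,
\]
with $C$ independent of $\gamma$. We fix $\gamma<\lambda^*/2$ so small that
\begin{equation}\label{e:E}
\cP\widehat E\le-\frac{D\gamma^2}2\,e^{-\gamma y}Q,\qquad
0\le\widehat E\le2e^{-\gamma y}Q .
\end{equation}

\subsection{The signs of the barriers}

The second estimate in \eqref{e:Vpm} shows that, with a constant $B$ depending
only on $K$,
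\begin{align}
|V^\pm/Q-G|&\le B&&\hbox{for }\eta\ge-1,\label{e:near}\\
\pm(V^\pm/Q-G)&\ge\frac K2(\eta-9)e^{-2\eta}\ge e^{-2\eta}
&&\hbox{for }\eta\ge10.\label{e:far}
\end{align}
Let $\ell=(B+1)e^{25}$, and increase $T$ so that
$\sqrt{DT}>\max(\ell,2/\gamma)$. For $t\ge T$ and $y\ge-\ell$, define
\[
\oV=V^+,\qquad \uV=V^-+\frac12e^{-\gamma\ell}\widehat E .
\]
In this region $\eta\ge-1$, and the last term in $\uV$ lies between $0$ and $Q$.
By \eqref{e:near}, both $|\oV|$ and $|\uV|$ are at most $(|y|+B+1)Q$.

We check (i). The inequality $\cP\oV\ge0$ is in \eqref{e:Vpm}. Let $y\ge\ell$. If
$\eta\le10$, then \eqref{e:near} gives $\oV/Q\ge\ell e^{-25}-B=1$. If
$\eta\ge10$, then \eqref{e:far} gives $\oV/Q\ge e^{-2\eta}\ge e^{-\gamma y}$. In
both cases $\oV\ge e^{-\lambda^*y}Q$.

We turn to (ii). By \eqref{e:Vpm} and \eqref{e:E},
$\cP\uV\le-e^{-\gamma y}/C$. Since $\gamma<\lambda^*/2$ and
$|\uV|\le C(1+|y|)$, this is at most $-\kappa e^{-\lambda^*y/2}|\uV|$ for all
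$y\ge-\ell$, if $\kappa>0$ is small enough. At $y=\pm\ell$ we have $|\eta|\le1$,
and \eqref{e:near} gives
\[
\frac{\uV(t,-\ell,\cdot)}Q\le-\ell e^{-1/4}+B+1\le0,\qquad
\frac{\uV(t,\ell,\cdot)}Q\ge\ell e^{-1/4}-B\ge1 .
\]
Finally, for $y\ge10\sqrt{DT}$, it follows from \eqref{e:far} and \eqref{e:E}
that
\[
\frac{\uV(T,y,\cdot)}Q\le ye^{-y^2/(4DT)}-e^{-2y/\sqrt{DT}}+e^{-\gamma y}.
\]
The right side is negative for large $y$, because $2/\sqrt{DT}<\gamma$. This
proves Proposition~\ref{p:barriers}.\qed

\section{The proof of Theorem~\ref{t:wake}}\label{s:wake}

Suppose that the claim fails for some $\eps>0$. Then, for each integer $k\ge1$,
it fails with $C_\eps=k$ and some admissible $x_-=a_k$. By \eqref{e:m0}, we may
choose $t_k\ge2k$, $x_k\in(a_k,X(t_k)-k]$ and $\theta_k$ such that
\begin{equation}\label{e:contra}
\big|n(t_k,x_k,\theta_k)-1/|\Theta|\big|>\eps,
\end{equation}
and such that $n\ge m_0/2$ for $t\ge t_k-k$ and $a_k-k<x\le X(t)$. Here $m_0$ is
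the constant in \eqref{e:m0}. Since $X'$ is bounded on $[1,\infty)$, the limit
$n_\infty$ of the translates \eqref{e:shifts} satisfies $m_0/2\le n_\infty\le M$
for all $(t,x)\in\R^2$. We show that $n_\infty\equiv1/|\Theta|$, which
contradicts \eqref{e:contra}.

Let $N=|\Theta|n_\infty$, and let $\langle\cdot\rangle$ denote the average over
$\Theta$, so that $N_t=\cL N+rN(1-\langle N\rangle)$. The classical
Lotka-Volterra entropy $U=N-1-\log N\ge0$ satisfies
\[
U_t-\cL U=r(N-1)(1-\langle N\rangle)-\frac{\theta N_x^2+N_\theta^2}{N^2}.
\]
As $N$ is bounded above and away from zero, the Poincar\'e inequality on $\Theta$
gives
\[
\langle U\rangle\le C\big\langle(N-1)^2\big\rangle
\le C\Big((1-\langle N\rangle)^2+\big\langle N_\theta^2/N^2\big\rangle\Big).
\]
Averaging the equation for $U$, we obtain, for some $\nu>0$,
\[
\partial_t\langle U\rangle-\partial_x^2\langle\theta U\rangle
\le-\nu\langle U\rangle .
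\]
Let $\psi(x)=1/\cosh(\omega x)$, with $\omega>0$ and
$\overline\theta\omega^2=\nu/2$. Since $\psi''\le\omega^2\psi$, two integrations
by parts show that $I(t)=\int_\R\psi\langle U\rangle\,dx$ satisfies
$I'\le-\nu I/2$. Hence $I(t)\le e^{-\nu(t-s)/2}I(s)$ for $s<t$. The function $I$
is bounded on $\R$, so letting $s\to-\infty$ gives $I\equiv0$, that is,
$N\equiv1$.\qed

\end{document}
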